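\documentclass[preprint,aps]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Tr}{\mathop{\rm Tr}}
\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cM}{{\cal M}}

\begin{document}
\title{Kohn-Sham equations for nanowires with sustained current}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kohn-Sham equations are derived for a molecular wire in which the input is the
current averaged over a long interval of the self-consistent evolution. We prove
that the states of least free energy approach a unique stationary state, and we
find its equations. They contain a term, built from the interaction kernel and
the gate response of the current, that earlier current-constrained schemes omit.
Under an explicit condition the omission raises the free energy per unit time by
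at least a constant times the fourth power of the current. The proof covers
tight-binding junctions without bound states at nonzero temperature. It gives a
global minimum for weak interaction, and a local minimum at small current for any
linearly stable interaction.
\end{abstract}
\maketitle

\section{Introduction}

A theory of conduction through a molecule must say what holds the electrons away
from equilibrium. The usual answer is a pair of reservoirs \cite{landauer}. An
alternative is to prescribe the current and let a variational principle select
the state. Kosov \cite{kosov}, following his work with Greer \cite{greer},
obtained Kohn-Sham equations in this way by fixing the current through every
cross section at one instant. Bokes, Mera and Godby \cite{bmg} showed that these
equations are gauge equivalent to an equilibrium problem and that their solution
is not stationary. In general the prescribed current is not maintained.

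Stationary ensembles with a given current were proposed by Ng \cite{ng} and by
Heinonen and Johnson \cite{hj}. The closest work to ours is that of Bokes and
Godby \cite{bg}, who observed that stationarity amounts to constraining the time
average of the current. For a channel of transmission $T$ they found the
occupations $f(E\mp\lambda\sqrt T)$ and the linear law $I=2\lambda G$, where
$\lambda$ is the multiplier and $G$ is the Landauer conductance. Discarding the
coherence between waves from the two electrodes gives Ng's occupations
$f(E\mp\lambda T)$, which, unlike the former, support a potential drop \cite{bmg}.

These formulas are variational for a fixed one-electron potential. Their
mean-field form is obtained by inserting a self-consistent potential afterwards.
This ignores the fact that a change of occupations changes the potential, and with
it the current that is being constrained. Moreover, a stationary current in an
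infinite wire has infinite excess free energy, so it is not evident what is
minimized. Other approaches do not address this question. Di Ventra and Todorov
\cite{dvt} seek instantaneous quasi-steady states of a finite system, while
steady-state density functional theory \cite{idft} and the existence theorem of
Cornean and Marcelli \cite{cm} take the reservoirs as given.

In this paper we put the nonlinear Kohn-Sham evolution inside the constraint. We
first formulate a finite variational problem. We then give the Kohn-Sham equations
for its long-time limit and prove that their solution is optimal against
time-dependent competitors, with or without coherence between the electrodes.
Finally we show that the earlier self-consistent equations miss the minimum.

\section{Variational principle}

We use atomic units and a real localized basis, with spin counted as an orbital
label. A molecule with finitely many orbitals is coupled to two electrodes. Each
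electrode is a finite set of uniform semi-infinite chains, attached through their
first sites. Let $P$ project on the molecule and these first sites, and let $\Pi$
project on the right electrode. The equilibrium Kohn-Sham Hamiltonian $h$ is real
and bounded. The equilibrium density matrix and the current operator are
\be
\gamma_0=f(h),\qquad f(E)=\frac1{1+e^{\beta(E-\mu)}},\qquad j=i[h,\Pi]=PjP ,
\ee
with $0<\beta<\infty$. We write $\|\cdot\|$ for the operator norm and $|\cdot|$
for the Hilbert-Schmidt norm. The Hermitian operators $X=PXP$ form a space $\cM$,
and $\cM_0\subset\cM$ consists of the real symmetric matrices on the molecule.

A state is an operator $0\le\gamma\le1$ with $\gamma-\gamma_0$ of trace class.
The Hartree-exchange-correlation energy depends on the molecular density, and thus
only on the $\cM_0$ component of $D=P\gamma P$. Let $W(D)$ be this energy minus
its tangent at $D_0=P\gamma_0P$. We assume that $W$ is smooth on $0\le D\le P$,
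and we let $\kappa$ bound its second and third derivatives. Its gradient
$W'(D)\in\cM_0$ is the change of the Kohn-Sham potential. The grand potential
relative to equilibrium is
\begin{gather}
\cF[\gamma]=\beta^{-1}S(\gamma|\gamma_0)+W(D),\\
S(\gamma|\sigma)=\Tr\left[\varphi(\gamma)-\varphi(\sigma)
-\varphi'(\sigma)(\gamma-\sigma)\right],
\end{gather}
where $\varphi(x)=x\ln x+(1-x)\ln(1-x)$. We call $\cF$ the free energy.

The state evolves, with no applied field, according to
\be
i\partial_t\gamma(t)=[h+W'(D(t)),\gamma(t)],\qquad\gamma(0)=\gamma .
\label{tdks}
\ee
The nonlinearity is bounded and Lipschitz, so the solution exists for all times
and depends continuously on $\gamma$. We require it to carry the mean current $I$
for a time $\tau$, and we minimize the free energy per unit time:
\be
Q_\tau[\gamma]=\int_0^\tau\Tr j\gamma(t)\,dt,\qquad
e_\tau(I)=\inf\left\{\cF[\gamma]/\tau\ :\ Q_\tau[\gamma]=I\tau\right\}.
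\label{problem}
\ee

We assume that the junction transmits on a set of energies of positive measure,
and that electrons escape from it:
\be
k=\int_{-\infty}^\infty\|K(t)\|\,dt<\infty,\qquad K(t)=Pe^{-ith}P .
\label{decay}
\ee
A dispersive hypothesis of this kind is also used in Ref.~\cite{cm}. It holds if
$\det[E-PhP-\Sigma(E+i0)]$ has no real zero, where $\Sigma$ is the self-energy of
the rest of the chains; that is, if there is no bound state or threshold
resonance. The spectral density is then continuous, compactly supported and
analytic apart from square-root points, so that $K(t)=O(|t|^{-3/2})$.

For $u\in\cM_0$ with $\|u\|\le1/(2k)$, put $h_u=h+u$. The strong limit
$\Pi_u=\lim_{t\to-\infty}e^{ith_u}\Pi e^{-ith_u}$ projects on the waves that come
in from the right. We treat two classes of initial states, labelled by $m$:
\be
\cC_uZ=\begin{cases}Z,&m=1,\\
\Pi_uZ\Pi_u+(1-\Pi_u)Z(1-\Pi_u),&m=2,\end{cases}
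\qquad \cC_0\gamma=\gamma .
\ee
Class 1 is unrestricted. Class 2 has no coherence between waves from different
electrodes. For either class we consider two regimes, in which the multiplier of
the current will range over $|\lambda|\le\Lambda$.

(i) {\it Weak interaction.} Here $\Lambda$ is arbitrary and
$\kappa\le\kappa_0(\Lambda)$. All states of the class are admissible in
(\ref{problem}).

(ii) {\it Stable equilibrium.} Here $\kappa$ is arbitrary. Put $M=W''(D_0)$ and
\be
\chi(t)X=-iPe^{-ith}[X,\gamma_0]e^{ith}P,\qquad
\hat\chi(z)=\int_0^\infty e^{izt}\chi(t)\,dt .
\ee
We assume that there is no growing or undamped collective mode:
\be
\det\nolimits_{\cM_0}[1-M\hat\chi(z)]\ne0\qquad\mbox{for }{\rm Im}\,z\ge0 .
\label{stable}
\ee
The admissible states are those of the class with $\|\gamma-\gamma_0\|\le\delta$,
where $\delta\le\delta_0$ and $\Lambda\le\Lambda_0(\delta)$.

The positive thresholds $\kappa_0,\delta_0,\Lambda_0$ are supplied by the proof.
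Condition (\ref{stable}) holds automatically in regime (i). Constants $C,c>0$
never depend on $\tau$ or $\gamma$. In regime (i) they do not depend on $W$, and
in regime (ii) they do not depend on $\delta$ or $\Lambda$. All $o(\cdot)$ terms
refer to $\tau\to\infty$ and are uniform in $\gamma$ and $\lambda$.

\section{Kohn-Sham equations with sustained current}

For $B\in\cM$ and a time interval $J$, define
\be
\cA_{u,J}(B)=\int_Je^{ith_u}Be^{-ith_u}\,dt,\qquad
A_u(B)=\cC_u\cA_{u,\mathbb R}(B).
\ee
The operator $A_u(B)$ is bounded (Appendix A) and commutes with $h_u$. We
introduce a multiplier $\lambda$ for the current and a second multiplier
$\eta\in\cM_0$ for the self-consistency of the potential. The Kohn-Sham equations
are
\begin{gather}
\gamma_*=f\bigl(h_u-A_u(B)\bigr),\qquad B=\lambda j+\xi,\qquad
D_*=P\gamma_*P,\label{ks1}\\
u=W'(D_*),\qquad \xi=W''(D_*)\eta,\label{ks2}\\
\Tr\eta X=-i\int_0^\infty\Tr\left(Be^{-ith_u}[X,\gamma_*]e^{ith_u}\right)dt
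\qquad\mbox{for all }X\in\cM_0,\label{ks3}
\end{gather}
together with $I=\Tr jD_*$. Thus $\eta$ is the static response of $\Tr BD$ to a
gate potential. Since $\gamma_*$ commutes with $h+W'(D_*)$, it is an exact
stationary solution of (\ref{tdks}). Its current is the same through every cross
section, and no sources or sinks are needed. The earlier schemes \cite{bg,ng,bmg},
transcribed to this model, are obtained by setting $\xi=0$ and dropping the
equations for $\xi$ and $\eta$.

\medskip\noindent
{\bf Theorem.} {\it Let $m=1$ or $2$, in regime (i) or (ii).

(a) For $|\lambda|\le\Lambda$, Eqs.~(\ref{ks1})--(\ref{ks3}) have a solution
$(u,\xi)$ that is smooth in $\lambda$ and vanishes at $\lambda=0$. It is the only
solution in regime (i), and the only small one in regime (ii). Its current
satisfies $I'(\lambda)>0$. Hence each $I$ with $I(-\Lambda)<I<I(\Lambda)$
determines $\lambda=\lambda(I)$ and $\gamma_*$.

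(b) For such $I$,
\be
\lim_{\tau\to\infty}e_\tau(I)=e(I):=\int_0^I\lambda(I')\,dI' .
\label{cost}
\ee

(c) Every admissible state satisfies
\be
\cF[\gamma]-\lambda Q_\tau[\gamma]\ \ge\ \tau\,[e(I)-\lambda I]
+c\int_0^\tau|D(t)-D_*|^2dt-o(\tau).
\label{main}
\ee}

In particular, if states satisfy the constraint and $\cF/\tau\to e(I)$, then their
density and current in the junction converge to those of $\gamma_*$, in mean
square over the time window. Stationarity is therefore a consequence of the
minimization. This is a turnpike property in the sense of optimal control
\cite{tz}, with $\eta$ as the adjoint variable.

\medskip\noindent
{\it Proof.} Part (a) is proved in Appendix A. Given the solution at $\lambda$, we
define the trial state
\be
\sigma=\sigma_\tau(\lambda)=f\bigl(\cC_0(h_u-A_\tau)\bigr),\qquad
A_\tau=\cA_{u,[0,\tau]}(B).
\label{trial}
\ee
It is admissible: $\cC_0h=h$, and $u-A_\tau$ is of trace class with operator norm
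at most $C|\lambda|$. For an arbitrary admissible $\gamma$ put
$\Delta=\gamma-\sigma$ and $y(t)=D(t)-D_*$, and let $\|\cdot\|_2$ be the norm of
$L^2(0,\tau)$. Appendices B, C and D prove, in this order,
\begin{align}
\cF[\gamma]-\cF[\sigma]&\ge\Tr A_\tau\Delta+2\beta^{-1}|\Delta|^2-C,\label{e1}\\
\|y\|_2&\le C|\Delta|+o(\sqrt\tau),\label{e2}\\
\left|\lambda Q_\tau[\gamma]-\lambda I(\lambda)\tau-\Tr A_\tau\Delta\right|
&\le C\kappa|\lambda|\,|\Delta|^2+o(\tau).\label{e3}
\end{align}
The equation for $\xi$ is what removes from (\ref{e3}) a term of first order in
$y$. In either regime we can arrange $C\kappa\Lambda\le1/\beta$. Combining
(\ref{e1}) and (\ref{e3}) then gives
\be
\cF[\gamma]-\lambda Q_\tau[\gamma]\ge\cF[\sigma]-\lambda I(\lambda)\tau
+\beta^{-1}|\Delta|^2-o(\tau).
\label{key}
\ee

Taking $\gamma=\sigma$ in (\ref{e2}) shows that
$Q_\tau[\sigma_\tau(\lambda)]/\tau\to I(\lambda)$ uniformly. Put
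$F_\tau(\lambda)=\cF[\sigma_\tau(\lambda)]/\tau$, so that $F_\tau(0)=0$. We apply
(\ref{key}) with $\gamma=\sigma_\tau(\lambda')$, and again with $\lambda$ and
$\lambda'$ exchanged:
\[
\lambda[I(\lambda')-I(\lambda)]-o(1)\le F_\tau(\lambda')-F_\tau(\lambda)
\le\lambda'[I(\lambda')-I(\lambda)]+o(1).
\]
Sum this over a partition of $[0,\lambda]$, let $\tau\to\infty$, and refine the
partition. The result is $F_\tau(\lambda)\to e(I(\lambda))$, uniformly in
$\lambda$. Now (\ref{key}) and (\ref{e2}) give (c), and (c) gives
$\liminf e_\tau(I)\ge e(I)$.

For the opposite inequality, note that $Q_\tau[\sigma_\tau(\lambda)]$ is continuous
in $\lambda$ and that $I(\lambda)$ is strictly increasing. For large $\tau$ there
is therefore a $\lambda_\tau\to\lambda(I)$ with
$Q_\tau[\sigma_\tau(\lambda_\tau)]=I\tau$ exactly. Then
$e_\tau(I)\le F_\tau(\lambda_\tau)\to e(I)$. \hfill$\square$

\section{Current-carrying orbitals and conductance}

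Let $\psi_{Ea}$ be the energy-normalized scattering states of $h_u$, labelled by
the incoming channel. On the energy shell, $\cA_{u,\mathbb R}(B)$ is the matrix
$2\pi\langle\psi_{Ea}|B|\psi_{Eb}\rangle$. For $m=2$, the map $\cC_u$ deletes its
elements between left and right channels. The Kohn-Sham orbitals are the
eigenvectors of the resulting matrix, and an eigenvalue $a(E)$ gives the
occupation $f(E-a(E))$. For $X\in\cM$ and any bounded $Z$ that commutes with $h_u$,
\be
\Tr XZ=\frac1{2\pi}\int dE\,\tr\left[\cA_{u,\mathbb R}(X)(E)\,Z(E)\right].
\label{trace}
\ee

The current is the time derivative of $\Pi$. Hence the on-shell matrix of
$\cA_{u,\mathbb R}(j)$ is $q={\sf s}^\dagger\Pi{\sf s}-\Pi$, where ${\sf s}$ is the
scattering matrix. In terms of the transmission matrices, the diagonal blocks of
$q$ are ${\sf t}^\dagger{\sf t}$ and $-{\sf t}'^\dagger{\sf t}'$, and
$q^2={\sf t}^\dagger{\sf t}\oplus{\sf t}'^\dagger{\sf t}'$. Also, $q$ is traceless
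and anticommutes with $1-{\sf s}^\dagger\Pi{\sf s}-\Pi$, whose square is $1-q^2$.
The nonzero eigenvalues of $A_u(j)$ are therefore $\pm T_n^{m/2}$, where the
$T_n(E)$ are the transmission eigenvalues. For $W=0$,
\be
I(\lambda)=\frac1{2\pi}\int dE\sum_nT_n^{m/2}
\left[f(E-\lambda T_n^{m/2})-f(E+\lambda T_n^{m/2})\right].
\label{free}
\ee
This is the multichannel form of the known results \cite{bg,ng,bmg}. It has a
positive derivative and saturates at $I_{\max}=(2\pi)^{-1}\int\sum_nT_n^{m/2}dE$.
Regime (i) thus covers every $|I|<I_{\max}$ when the interaction is weak enough.

With interaction, Appendix A gives $\xi'(0)=0$. A real potential alone produces no
current, because $j$ is imaginary and $f(h_u)$ is real. It follows that
$I'(0)=2G_m(0)$, where
\be
G_m(u)=\frac12\Tr\left[j\,(-f'(h_u))A_u(j)\right]
=\frac1{2\pi}\int dE\,(-f'(E))\sum_nT_n^m .
\label{G}
\ee
By (\ref{cost}),
\be
e(I)=\frac{I^2}{4G_m(0)}+O(|I|^3).
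\label{ohm}
\ee
Here $G_1(0)$ is the Landauer conductance of the equilibrium Kohn-Sham system. It
is thus fixed by the least free energy that sustains a current, with no need to
identify a voltage. Equation (\ref{ohm}) has the familiar form of the
Onsager-Machlup cost of a current fluctuation \cite{om}.

The new term appears at the next order. Let $\nabla G_m\in\cM_0$ be the gradient
of (\ref{G}) at $u=0$, and put
\be
\xi_2=[1-M\hat\chi(0)]^{-1}M\,\nabla G_m .
\ee

\medskip\noindent
{\bf Corollary.} {\it One has $\xi=\lambda^2\xi_2+O(\lambda^3)$. Suppose that
$A_0(\xi_2)$ is not a multiple of $A_0(j)$. For small $I\ne0$, let $\tilde D$ be
the junction block of the small solution of the $\xi=0$ equations with current
$I$. Then every family of admissible states with
$\tau^{-1}\int_0^\tau|D(t)-\tilde D|^2dt\to0$ satisfies
\be
\liminf_{\tau\to\infty}\cF/\tau\ \ge\ e(I)+c'I^4 ,
\ee
with $c'>0$ independent of $I$. The trial states (\ref{trial}) built from the
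$\xi=0$ solution form such a family.}

\medskip\noindent
{\it Proof.} Appendix D shows that $\eta=\partial p/\partial u$, where
\be
p(u,B)=\int_0^1\Tr Bf\bigl(h_u-sA_u(B)\bigr)\,ds .
\label{p}
\ee
This function is smooth. For $B=\lambda j+\xi$ with $\xi=O(\lambda^2)$ it equals
$\Tr\xi f(h_u)+\lambda^2G_m(u)+O(\lambda^3)$, and the expansion can be
differentiated in $u$. Since $u=O(\lambda)$, Eq.~(\ref{ks2}) becomes
$\xi=M[\hat\chi(0)\xi+\lambda^2\nabla G_m]+O(\lambda^3)$. This is the first claim.

Let $(\tilde\lambda,\tilde u)$ be the $\xi=0$ solution. It exists by the argument
of Appendix A, and $\tilde\lambda=O(\lambda)$. Put
\[
Z=B-\tilde\lambda j=(\lambda-\tilde\lambda)j+\lambda^2\xi_2+O(\lambda^3).
\]
Since $j$ is imaginary and $\xi$ is real, $|Z|\ge|\xi|$, which is of order
$\lambda^2$. Regarding $D_*$ in (\ref{ks1}) as a function of $(u,B)$, we obtain
from (\ref{trace})
\[
\Tr Z\left[D_*(u,B)-D_*(u,\tilde\lambda j)\right]
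=\frac1{2\pi}\int dE\,(-f')\tr A_0(Z)^2+O(|\lambda|\,|Z|^2).
\]
By hypothesis the quadratic form on the right is positive definite on the span of
$j$ and $\xi_2$. So $|D_*-D_*(u,\tilde\lambda j)|$ is at least a constant times
$\lambda^2$. On the other hand,
\[
|D_*(u,\tilde\lambda j)-\tilde D|\le C|u-\tilde u|\le C\kappa|D_*-\tilde D| .
\]
Hence $|D_*-\tilde D|$ is also at least a constant times $\lambda^2$. The family
has $Q_\tau/\tau\to I$, and (\ref{main}) gives the bound. The last statement
follows from (\ref{e2}), whose proof does not use the equation for $\xi$.
\hfill$\square$

\medskip
The hypothesis holds in the simplest example. Couple one level of energy $E_0$, by
a hopping $b$, to two chains of unit hopping, and take $W=w(n-n_0)^2/2$, where $n$
is the occupation of the level. Then
\[
T(E)=\frac{b^4(4-E^2)}{[(1-b^2)E-E_0]^2+b^4(4-E^2)},\qquad|E|<2,
\]
and (\ref{decay}) holds when $|E_0|+2b^2<2$. At $E_0=0$ and $0<b<1$, the derivative
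$\partial T^m/\partial E_0$ is odd in $E$ and has the sign of $E$. Thus
$\nabla G_m\ne0$ for every $\mu\ne0$. For $w\ne0$ obeying (\ref{stable}), $\xi_2$
is then a nonzero multiple of the projector on the level. Its on-shell matrix has
nonzero trace, whereas that of $j$ is traceless.

\section{Conclusions}

Constraining the charge transferred by the self-consistent evolution gives a
finite variational problem with the current as input. Its long-time limit is the
stationary state (\ref{ks1})--(\ref{ks3}). Unlike the instantaneous constraint of
Ref.~\cite{kosov}, it produces a current that persists. It also corrects the
stationary schemes of Refs.~\cite{ng,bg,bmg}, by a term that is determined to
leading order by the gate dependence of the conductance.

The results concern the adiabatic Kohn-Sham model in a localized basis, with
noninteracting electrodes. They do not cover bound states, zero temperature, or
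the exact many-electron dynamics. We also do not claim that the optimal state is
the one reached from two reservoirs at finite bias. For $m=1$ the induced density
is of second order in the current, as found in Ref.~\cite{bmg}. For $m=2$ and one
channel, the state is to first order of Landauer form, with the energy-dependent
bias $2\lambda T(E)$.

\appendix

\section{Time integrals and solution of the equations}

{\it Bounds.} We use Kato's smoothing method \cite{kato}. Define
$\Gamma_u\psi(t)=Pe^{-ith_u}\psi$ and $K_u(t)=Pe^{-ith_u}P$. The operator
$\Gamma_0\Gamma_0^\dagger$ is convolution with $K$, so $\Gamma_0$ maps into
$L^2(\mathbb R)$ with $\|\Gamma_0\|^2\le k$. Duhamel's formula reads
\be
\Gamma_u\psi(t)=\Gamma_0\psi(t)-i\int_0^tK(t-s)\,u\,\Gamma_u\psi(s)\,ds .
\label{duh}
\ee
By Young's inequality the integral operator has norm at most $k\|u\|\le1/2$ on
$L^1$ and on $L^2$. The Neumann series shows that $K_u\in L^1$ and $\Gamma_u$ are
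bounded, real-analytic functions of $u$. Summing over an orthonormal basis gives
\be
\int|Pe^{-ith_u}\Delta|^2dt\le C|\Delta|^2 .
\label{hs}
\ee

We have $\cA_{u,J}(B)=\Gamma_u^\dagger1_JB\,\Gamma_u$. This is bounded by $C|B|$
uniformly in $J$, and it converges strongly as $J$ increases to a line or
half-line. Also $\Pi_u=\Pi-\cA_{u,(-\infty,0]}(j)$, because $[u,\Pi]=0$. Hence
$A_u(B)$ and $\gamma_*$ are real-analytic in $(u,B)$ in operator norm. Equation
(\ref{ks3}) can be written as
\be
\Tr\eta X=2\,{\rm Im}\int_0^\infty
\Tr\left[BK_u(t)XP\gamma_*e^{ith_u}P\right]dt .
\label{eta}
\ee
It pairs the $L^2$ functions $K_u$ and $(\Gamma_u\gamma_*P)^\dagger$, so $\eta$ is
real-analytic too. Since $K_u\in L^1$, we have $|\eta|\le C|B|$.

{\it Convergence of the trial state.} Write $Z^t=e^{-ith_u}Ze^{ith_u}$. We claim that
\be
\|P(\sigma^t-\gamma_*)\|\to0\qquad\mbox{as }\min(t,\tau-t)\to\infty ,
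\label{bulk}
\ee
uniformly for $(u,B)$ in compact sets. For $m=1$ we have
$\sigma^t=f(h_u-\cA_{u,[-t,\tau-t]}(B))$. The argument of $f$ is bounded and
converges strongly, so $\sigma^t\to\gamma_*$ strongly. This suffices because $P$
has finite rank.

For $m=2$ the argument is replaced by its block-diagonal part with respect to
$\Pi_0^t$. It is enough to show that $\Pi_0^t\to\Pi_u$ strongly. By definition
$\Pi^t\to\Pi_u$, and $\Pi_0-\Pi=-\Gamma_0^\dagger1_{(-\infty,0]}\,j\,\Gamma_0$.
Equation (\ref{duh}) gives
\[
\|1_{(-\infty,0]}\Gamma_0e^{ith_u}\psi\|\le\tfrac32\,
\|1_{(-\infty,-t]}\Gamma_u\psi\|\to0 ,
\]
as required. In both cases the convergence is uniform, because $\Gamma_u\psi$
ranges over a compact subset of $L^2$ and the limits are continuous in $(u,B)$.

{\it Static response.} Let $Y$ be the derivative of $f(h+sX)$ at $s=0$. Then
$[h,Y]=-[X,\gamma_0]$, so
\[
\int_0^t\chi(s)X\,ds=P\left(Y-e^{-ith}Ye^{ith}\right)P .
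\]
The operator $Y$ is compact, and $e^{ith}P\to0$ weakly by (\ref{decay}). Hence
$\hat\chi(0)X=PYP$. For $X,X'\in\cM_0$ this matrix is real, so
$\Tr j\hat\chi(0)X=0$, and $\Tr X'\hat\chi(0)X$ is symmetric in $X$ and $X'$.

{\it Part (a) in regime (i).} Any solution satisfies $|u|\le C\kappa$ and
$|\xi|\le C\kappa(|\lambda|+|\xi|)$. For small $\kappa$ it therefore lies in the
set $\|u\|\le1/(2k)$, $|\xi|\le1$. The map
$(u,\xi)\mapsto(W'(D_*),W''(D_*)\eta)$ sends this set into itself and has Lipschitz
constant $C\kappa<1$. Its unique fixed point is smooth in $\lambda$. The fixed
point and its $\lambda$ derivative are $O(\kappa)$. So $I'(\lambda)$ differs by
$O(\kappa)$ from the derivative of (\ref{free}), and it is positive for small
$\kappa$.

{\it Part (a) in regime (ii).} At $\lambda=0$ the pair $u=\xi=0$ is a solution. We
have $\eta=0$ whenever $B=0$, and $\Tr\eta X=\Tr B\hat\chi(0)X$ to first order in
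$(u,B)$. The Jacobian of (\ref{ks2}) in $(u,\xi)$ is therefore block triangular,
with both diagonal blocks equal to $1-M\hat\chi(0)$. It is invertible by
(\ref{stable}), and the implicit function theorem applies.

In both regimes, differentiating (\ref{ks2}) at $\lambda=0$ gives
$[1-M\hat\chi(0)]\xi'(0)=0$, so $\xi'(0)=0$. As shown in Sec.~IV, this implies
$I'(0)=2G_m(0)>0$. In regime (ii) it follows that $I'>0$ for small $\Lambda$.

\section{Free energy relative to the trial state}

We use the relative entropy as in Lewin and Sabin \cite{ls}. Let $\sigma$ be a
state with spectrum inside $(0,1)$. The trace that defines $S(\gamma|\sigma)$
exists, because $\gamma$ has only finitely many eigenvalues near $0$ and $1$, and
smooth functions preserve trace-class differences.

Let $E_s$ be the spectral measure of $\sigma+s\Delta$, $0\le s<1$. The second
derivative of $S(\sigma+s\Delta|\sigma)$ in $s$ is the integral of
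$[\varphi'(x)-\varphi'(x')]/(x-x')\ge4$ against the positive measure
$\Tr[E_s(dx)\Delta E_s(dx')\Delta]$, which has mass $|\Delta|^2$. Integrating twice
gives Klein's inequality $S(\gamma|\sigma)\ge2|\Delta|^2$.

For the state (\ref{trial}),
$\varphi'(\sigma)-\varphi'(\gamma_0)=\beta\,\cC_0(A_\tau-u)$. Since
$\cC_0\Delta=\Delta$, the definition of $S$ gives
\[
S(\gamma|\gamma_0)-S(\sigma|\gamma_0)=S(\gamma|\sigma)+\beta\Tr(A_\tau-u)\Delta .
\]
Both $\Tr u\Delta$ and $W$ are bounded independently of $\gamma$ and $\tau$. This
proves (\ref{e1}).

\section{Response of the junction along a trajectory}

Put $v(t)=W'(D(t))-u$, so that $|v|\le\kappa|y|\le C$. Then
$\gamma(t)=U(t)\gamma U(t)^\dagger$, where $i\partial_tU=(h_u+v)U$. Duhamel's
formula gives $PU(t)=Pe^{-ith_u}+R(t)$, with
\[
R(t)=-i\int_0^tK_u(t-s)v(s)PU(s)\,ds,\qquad
\|R(t)\|\le r(t):=\int_0^t\|K_u(t-s)\|\,|v(s)|\,ds .
\]
Young's inequality gives $\|r\|_2\le C\|v\|_2$. Inserting $PU=Pe^{-ish_u}+R$ once
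more, we obtain
\be
y(t)=g(t)+\int_0^t\left[-iK_u(t-s)v(s)P\gamma^se^{i(t-s)h_u}P
+{\rm h.c.}\right]ds+N(t),
\label{dyson}
\ee
where $g(t)=P(\gamma^t-\gamma_*)P$ and
\be
|N(t)|\le Cr(t)^2+C\int_0^t\|K_u(t-s)\|\,|v(s)|\,r(s)\,ds .
\label{N}
\ee
By (\ref{hs}) and (\ref{bulk}), $\|g\|_2\le C|\Delta|+o(\sqrt\tau)$. So (\ref{e2})
will follow from $\|y\|_2\le C\|g\|_2$.

In regime (i) we use $|y-g|\le C\|R\|\le Cr$. It gives
$\|y\|_2\le\|g\|_2+C\kappa\|y\|_2$, which suffices for small $\kappa$.

In regime (ii) we use the Paley-Wiener theorem for Volterra equations \cite{gls}.
It states that if a matrix kernel $a$ is integrable on $(0,\infty)$ and
$\det[1-\hat a(z)]\ne0$ for ${\rm Im}\,z\ge0$, then the solution of $v-a*v=b$ is
$v=b+a_1*b$ with an integrable kernel $a_1$. We apply it to $a=M\chi$.

Suppose that $|y|\le\epsilon$ on $[0,t_1]$, and let $\|\cdot\|_\nu$ be the norm of
$L^\nu(0,t_1)$ for $\nu=2,\infty$. Three errors must be controlled. First,
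(\ref{N}) gives $\|N\|_\nu\le C\epsilon\|y\|_\nu$. Second,
$|v-My|\le C(\epsilon+\Lambda)|y|$. Third, the integrand in (\ref{dyson}) differs
from $\chi(t-s)v(s)$ by at most $\ell(t-s)|v(s)|$, where
\[
\ell(t)=C\|K_u(t)-K(t)\|
+C\|K(t)\|\left(\delta+\|u\|+\min\{2,t\|u\|\}\right).
\]
The integral of $\ell$ tends to zero with $\delta$ and $\Lambda$, by dominated
convergence. Therefore
\[
\|v-M\chi*v-Mg\|_\nu\le\theta\|y\|_\nu,\qquad
\|y\|_\nu\le\|g\|_\nu+C\|v\|_\nu ,
\]
where $\theta\to0$ as $\epsilon,\delta,\Lambda\to0$. For small $\theta$ the
Paley-Wiener theorem yields $\|y\|_\nu\le C\|g\|_\nu$, with $C$ independent of
$t_1$.

Fix such an $\epsilon$. Since $\|g\|_\infty\le C(\delta+\Lambda)$, we can decrease
$\delta$ and $\Lambda$ until the case $\nu=\infty$ gives $|y|\le\epsilon/2$. As
$y(0)=g(0)$ is small and $y$ is continuous, the supposition holds for all $t_1$.
The case $\nu=2$ then proves (\ref{e2}).

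\section{Expansion of the transferred charge}

Multiply (\ref{dyson}) by $B$, take the trace and integrate. By (\ref{N}),
\be
\int_0^\tau\Tr BD\,dt=\Tr A_\tau\gamma+L[\gamma]+O(|B|\,\|v\|_2^2),
\label{expand}
\ee
where
\[
L[Z]=2\,{\rm Im}\int_0^\tau ds\int_0^{\tau-s}dt\,
\Tr\left[BK_u(t)v(s)PZ^se^{ith_u}P\right].
\]
This functional is linear in $Z$ and obeys
$|L[Z]|\le C|B|\int_0^\tau|v(s)|\,|PZ^s|\,ds$. We split
$\gamma=\Delta+(\sigma-\gamma_*)+\gamma_*$ and treat the three parts in turn.

By (\ref{hs}), $|L[\Delta]|\le C|B|\,\|v\|_2|\Delta|$. By (\ref{bulk}) and the
boundedness of $v$, $L[\sigma-\gamma_*]=o(\tau)$. In $L[\gamma_*]$ we have
$\gamma_*^s=\gamma_*$, and extending the inner integral to infinity costs
$o(\tau)$ because $K_u\in L^1$. With (\ref{eta}) this gives
\be
L[\sigma]=\int_0^\tau\Tr\eta v\,dt+o(\tau).
\label{Lsigma}
\ee

Now $v=W''(D_*)y+O(\kappa|y|^2)$, and $W''$ is symmetric. The equation for $\xi$
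therefore gives
\[
\Tr\eta v=\Tr\xi y+O(\kappa|\eta|\,|y|^2).
\]
Subtract $\int_0^\tau\Tr\xi D\,dt=\tau\Tr\xi D_*+\int_0^\tau\Tr\xi y\,dt$ from
(\ref{expand}). The terms $\Tr\xi y$ cancel. Using $|B|+|\eta|\le C|\lambda|$ and
$\|v\|_2\le\kappa\|y\|_2$, we find
\[
\lambda Q_\tau[\gamma]=\Tr A_\tau\gamma-\tau\Tr\xi D_*
+O\bigl(\kappa|\lambda|\,(\|y\|_2^2+|\Delta|^2)\bigr)+o(\tau).
\]
By (\ref{bulk}), $\Tr A_\tau\sigma=\tau\Tr BD_*+o(\tau)$. Together with (\ref{e2}),
this proves (\ref{e3}).

It remains to show that $\eta=\partial p/\partial u$. Let $(u,B)$ be arbitrary,
and let $\Phi$ be a primitive of $f$. Define
\[
p_\tau=\Tr\left[\Phi(\cC_0h_u)-\Phi(\cC_0(h_u-A_\tau))\right]
=\int_0^1\Tr A_\tau f\bigl(\cC_0(h_u-sA_\tau)\bigr)\,ds .
\]
By (\ref{bulk}), $p_\tau/\tau\to p(u,B)$. The derivative of $p_\tau$ in $u$ along
$X\in\cM_0$ is
\[
\Tr X\left[f(\cC_0h_u)-\sigma\right]+\Tr(\partial_XA_\tau)\sigma .
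\]
The first term is bounded. The second is $L[\sigma]$ with $v\equiv X$, which equals
$\tau\Tr\eta X+o(\tau)$ by (\ref{Lsigma}), uniformly in $u$. The derivatives of
$p_\tau/\tau$ thus converge uniformly, and $\partial_Xp=\Tr\eta X$.

\end{document}
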